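\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}

\title{The invariant measure of a perturbed KPZ equation by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the KPZ equation on the unit circle, forced by a spacetime white noise and a deterministic potential $V$. For smooth $V$, Gu and Komorowski proved that the invariant measure has a density with respect to the Brownian bridge, that this density has finite entropy, and that it lies in $L^p$ if $V$ is small in terms of $p$. We give a short proof, which shows that the density lies in $L^p$ for every $p<\infty$ and every square integrable $V$. It rests on one observation: a time-dependent convex combination of two solutions of the stochastic heat equation solves the same equation with an additional bounded potential. Girsanov's theorem turns this into a Harnack inequality, which gives both the ergodicity and the bounds on the density.
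\end{abstract}

\maketitle

\section{Introduction}

\textbf{Main result.} This paper concerns the steady state of the equation
\begin{equation}\label{e.kpz}
\partial_t h=\tfrac12\Delta h+\tfrac12|\nabla h|^2+\xi+V
\end{equation}
on the circle $\bT=\R/\mathbb Z$, where $\xi$ is a spacetime white noise and $V=V(x)$ is deterministic. Heights are taken modulo constants. For $V=0$ the law $\nu$ of the Brownian bridge is invariant \cite{BG97,FQ15}. For $V\ne0$ no formula is available, and one would like to compare the invariant measure $\nu_V$ with $\nu$.

Gu and Komorowski \cite[Theorem 2.3]{GK26} did this for $V\in C^2(\bT)$ of mean zero. They proved that $\nu_V$ has a density with respect to $\nu$, that the density has finite entropy and attracts every other density in $L^1(\nu)$, and that it lies in $L^p(\nu)$ when $\|V\|_{L^2}<C/p$. We give a new proof of their theorem and remove the smoothness and smallness assumptions. For every $V\in L^2(\bT)$ we show the following (see Theorems~\ref{t.erg} and \ref{t.main}):

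(i) the invariant measure $\nu_V$ exists, is unique, and is exponentially stable;

(ii) $\nu_V$ and $\nu$ are mutually absolutely continuous;

(iii) $\|d\nu_V/d\nu\|_{L^p(\nu)}\le 15\exp(64p^2\|V\|_{L^2}^2)$ for every $p\in(1,\infty)$.

\bigskip
\textbf{Related works.} The proof in \cite{GK26} is the only earlier one that we know. It constructs $\nu_V$ by a synchronization argument, following \cite{Si91,GK24}. It then mollifies and discretizes the Burgers equation as in \cite{FQ15}, applies the log-Sobolev and spectral gap inequalities to the resulting Fokker--Planck equation, removes the two approximations, and concludes with a decomposition theorem for Markov operators. We need none of these steps. We do share with \cite{GK26} the view of $V$ as a Cameron--Martin shift of the noise.

Our general strategy is known. Harnack inequalities of the form \eqref{e.harnack} below were introduced by Wang \cite{W97}, and so was the idea of integrating them against an invariant measure. Their proof through a coupling and a change of measure is due to Arnaudon, Thalmaier and Wang \cite{ATW06}. Wang \cite{W18} used Harnack inequalities and hyperboundedness to construct invariant densities for drift perturbations of SPDEs and to bound their entropy. The contraction in Section~\ref{s.erg} is a variant of Harris' theorem in the form given in \cite{HM11}.

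For the KPZ equation, the closest result is the strong Feller property of Hairer and Mattingly \cite{HM18}. They compensate a change of the initial condition by an adapted shift of the noise, and the compensation succeeds for nearby initial conditions on an event of high probability. The new ingredient here is Lemma~\ref{l.inter}. It gives an explicit shift that succeeds almost surely, for any two initial conditions, and obeys a deterministic bound. We have not found this lemma, or the resulting Harnack inequality for the KPZ equation, in the literature.

\bigskip
\textbf{Our approach.} The Cole--Hopf transform $Z=e^h$ makes \eqref{e.kpz} linear. Take two solutions $Z,Z'$ driven by the same noise, and let $\theta$ be a deterministic function increasing from $0$ to $1$ on $[0,t]$. Then
\[
Y=(1-\theta)Z+\theta Z'
\]
starts at $Z_0$ and ends at $Z'_t$. It solves the same equation with the extra potential $\dot\theta\,(Z'-Z)/Y$. By the comparison principle, the ratio $Z'/Z$ never leaves its initial range. Hence the extra potential is bounded, and it is of order $1/t$ for a suitable $\theta$. A single application of Girsanov's theorem removes both this potential and $V$. In this way the perturbed process started from any point is compared with the unperturbed process started from any other point. We then average the second point over $\nu$.

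\bigskip
\textbf{Outline of the paper.} Section~\ref{s.prelim} lists the facts we use and states the results. Section~\ref{s.harnack} contains the interpolation and the Harnack inequality. We construct $\nu_V$ in Section~\ref{s.erg} and estimate its density in Section~\ref{s.main}. The appendix proves bounds that are uniform in the initial law. It is included to recover the remaining assertion of \cite[Theorem 2.1]{GK26}, and the proof of the main theorem does not use it.

\section{Preliminaries and statements of the results}\label{s.prelim}

\subsection{The stochastic heat equation}
We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the inner product and the norm of $L^2(\bT)$. Let $V\in L^2(\bT)$, and let $W$ be a cylindrical Wiener process on $L^2(\bT)$ over a filtered probability space. A solution of
\begin{equation}\label{e.she}
dZ=\big(\tfrac12\Delta Z+VZ\big)dt+Z\,dW
\end{equation}
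is an adapted field $Z_t(x)$, continuous in $(t,x)$, such that for all $\varphi\in C^2(\bT)$,
\begin{equation}\label{e.weak}
d\la Z_t,\varphi\ra=\la Z_t,\tfrac12\Delta\varphi+V\varphi\ra\,dt+\la Z_t\varphi,dW_t\ra .
\end{equation}
The following fact is classical for $V=0$, see \cite{Wa86,Mu91,Sh94}.

\medskip
\noindent\textbf{Fact A.} \emph{For each $Z_0\in C(\bT)$ there is a pathwise unique solution, and it is a measurable function of $Z_0$ and $W$. If $Z_0\ge0$ (resp.\ $Z_0>0$), then almost surely $Z_t(x)\ge0$ (resp.\ $Z_t(x)>0$) for all $(t,x)$.}
\medskip

Equation \eqref{e.she} is the equation without potential driven by $W_t+tV$. On any finite time interval, this is a Wiener process under an equivalent measure. So Fact A holds for every $V\in L^2(\bT)$. By uniqueness, $Z$ is a Markov process and depends linearly on $Z_0$.

\subsection{The state space and the reference measure}
Let
\[
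\cX=\{h\in C(\bT):h(0)=0\},\qquad [h]=\max h-\min h .
\]
The oscillation $[\,\cdot\,]$ is a norm on $\cX$, equivalent to the supremum norm. For a positive $Z\in C(\bT)$ put $\pi(Z)=\log Z-\log Z(0)\in\cX$. Since $\pi(cZ)=\pi(Z)$ for constants $c>0$, the process $h_t=\pi(Z_t)$ is Markov. It is the Cole--Hopf solution of \eqref{e.kpz} modulo constants. We denote its transition kernel by $P^V_t(h,\cdot)$, and write $P^V_tf$ and $\mu P^V_t$ for the actions on functions and on measures.

The results of \cite{GK26} are stated for the Burgers field $u=\nabla h$. The map $h\mapsto\nabla h$ is a homeomorphism from $\cX$ onto the state space used there, and it sends the law $\nu$ of the standard Brownian bridge to the mean-zero white noise. So the two formulations are equivalent. Note also that $\|\nabla h\|_{H^{-1}(\bT)}\le[h]$.

Our second input is the stationarity of the unperturbed equation, see \cite[Theorem 1.1 and the sentence following it]{FQ15}. Both facts are also used in \cite{GK26}.

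\medskip
\noindent\textbf{Fact B.} \emph{We have $\nu P_t^0=\nu$ for all $t\ge0$.}
\medskip

Define the weight $\Lambda(h)=e^{[h]^2/8}$. The maximum of the bridge exceeds $r$ with probability $e^{-2r^2}$, so $\nu([g]>r)\le2e^{-r^2/2}$. Integrating this bound gives
\begin{equation}\label{e.bridge}
\int[g]^2\,\nu(dg)\le4,\qquad \int\Lambda^2\,d\nu\le3 .
\end{equation}
For a signed measure $\sigma$ on $\cX$ we set $\|\sigma\|_{\TV}=|\sigma|(\cX)$ and $\|\sigma\|_\Lambda=\int\Lambda\,d|\sigma|$. The letter $\mu$ always denotes a probability measure on $\cX$.

\subsection{Main results}
We begin with the ergodic properties of the process.

\begin{theorem}\label{t.erg}
Let $V\in L^2(\bT)$. The semigroup $(P^V_t)$ has a unique invariant probability measure $\nu_V$. Moreover:
\begin{itemize}
\item[(i)] $\|\mu P^V_t-\nu_V\|_{\TV}\to0$ as $t\to\infty$, for every $\mu$;
\item[(ii)] $\int\Lambda\,d\nu_V\le9e^{64\|V\|^2}$, so $\|\nabla h\|_{H^{-1}(\bT)}$ has all moments under $\nu_V$;
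\item[(iii)] there are $C,\lambda>0$, depending only on $\|V\|$, such that for all $\mu$ and $t\ge0$,
\[
\|\mu P^V_t-\nu_V\|_{\TV}\le Ce^{-\lambda t}\|\mu\|_\Lambda .
\]
\end{itemize}
\end{theorem}

We will see in Corollary~\ref{c.kernel} that $\mu P^V_t\ll\nu$ for every $\mu$ and $t>0$. If $F$ is a probability density with respect to $\nu$, we write $\cP^V_tF$ for the density of $(F\nu)P_t^V$. The next statement is our main theorem, and it contains \cite[Theorem 2.3]{GK26}.

\begin{theorem}\label{t.main}
Let $V\in L^2(\bT)$. Then $\nu_V=\bar F_V\nu$ with $\bar F_V>0$ $\nu$-a.e., and $\bar F_V$ is the only probability density fixed by $(\cP^V_t)$. Moreover:
\begin{itemize}
\item[(i)] $\int\bar F_V\log\bar F_V\,d\nu\le6+160\|V\|^2$;
\item[(ii)] $\|\cP^V_tF-\bar F_V\|_{L^1(\nu)}\to0$ as $t\to\infty$, for every probability density $F$;
\item[(iii)] for every $p\in(1,\infty)$,
\[
\|\bar F_V\|_{L^p(\nu)}\le15\exp\big(64p^2\|V\|^2\big).
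\]
\end{itemize}
\end{theorem}

The last result, proved in the appendix, removes the dependence on the initial law from Theorem~\ref{t.erg}(iii). Here $u_t=\nabla h_t$, and $\EE_\mu$ refers to the process with initial law $\mu$.

\begin{proposition}\label{p.unif}
There are $C,\lambda>0$, depending only on $\|V\|$, such that for every $\mu$ we have $\|\mu P^V_t-\nu_V\|_{\TV}\le Ce^{-\lambda t}$ for $t\ge0$, and
\begin{equation}\label{e.means}
\Big|\EE_\mu u_t(\varphi)-\int(\nabla h)(\varphi)\,\nu_V(dh)\Big|\le Ce^{-\lambda t}\|\varphi\|_{H^1(\bT)},\qquad t\ge1,\ \varphi\in H^1(\bT).
\end{equation}
If $\sup_{t\le\delta}\EE_\mu\|u_t\|_{H^{-1}(\bT)}\le M$ for some $\delta\in(0,1]$, then \eqref{e.means} holds for all $t\ge0$, with $C$ depending also on $M$ and $\delta$.
\end{proposition}

The hypothesis of \cite[Theorem 2.1(iii)]{GK26} is that $u_*=\limsup_{t\downarrow0}\EE_\mu\|u_t\|_{H^{-1}(\bT)}$ is finite. It implies ours with $M=u_*+1$ and some $\delta$ (use Fatou's lemma at $t=0$). The proof in \cite{GK26} chooses such a $\delta$ too, and its constant depends on this choice, although the statement there lists only $u_*$ and $\|V\|$.

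\section{Interpolation and the Harnack inequality}\label{s.harnack}

\subsection{Interpolating between two solutions}
In this subsection we construct a process that starts from $g$ and, at time $t$, agrees with the solution started from $h$.

\begin{lemma}\label{l.inter}
Let $g,h\in\cX$ and $t>0$. There are continuous adapted fields $Y>0$ and $b$ on $[0,t]\times\bT$ such that $Y_0=e^g$, the law of $\pi(Y_t)$ is $P^V_t(h,\cdot)$, and
\begin{equation}\label{e.Y}
dY=\big(\tfrac12\Delta Y+(V+b)Y\big)ds+Y\,dW,\qquad 0\le b\le\frac{[h-g]}{t}.
\end{equation}
\end{lemma}

\begin{proof}
Put $D=[h-g]$. If $D=0$, then $h=g$, and we take $b=0$ and let $Y$ solve \eqref{e.she}. Suppose that $D>0$. Let $Z$ and $Z'$ solve \eqref{e.she} with the same noise and with
\[
Z_0=e^g,\qquad Z'_0=e^{h-\min(h-g)} .
\]
Both $Z'-Z$ and $e^DZ-Z'$ are solutions with nonnegative initial data. By Fact A, almost surely,
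\[
r:=Z'/Z-1\in[0,e^D-1]\quad\text{on }[0,t]\times\bT .
\]
Define
\[
\theta_s=\frac{e^{Ds/t}-1}{e^D-1},\qquad Y_s=Z_s+\theta_s(Z'_s-Z_s).
\]
Then $Y>0$, $Y_0=e^g$ and $Y_t=Z'_t$, so $\pi(Y_t)$ has law $P^V_t(h,\cdot)$. Apply the product rule to $\theta_s\la Z'_s-Z_s,\varphi\ra$ and use \eqref{e.weak}. This shows that $Y$ satisfies the equation in \eqref{e.Y} with
\[
b=\frac{\dot\theta\,(Z'-Z)}{Y}=\frac{\dot\theta\,r}{1+\theta r}.
\]
The last expression is increasing in $r$. Therefore
\[
0\le b_s\le\frac{\dot\theta_s(e^D-1)}{1+\theta_s(e^D-1)}=\frac Dt.\qedhere
\]
\end{proof}

\subsection{The change of measure}
We now remove the potential $b$, and replace $V$ by any other potential $U$. From here on, $p\in(1,\infty)$ and $q=p/(p-1)$.

\begin{proposition}\label{p.harnack}
Let $U,V\in L^2(\bT)$, $g,h\in\cX$ and $t>0$. For every measurable $f\ge0$,
\begin{equation}\label{e.harnack}
P^V_tf(h)\le\big(P^U_tf^q(g)\big)^{1/q}\exp\Big\{(p-1)\Big(t\|V-U\|^2+\frac{[h-g]^2}{t}\Big)\Big\}.
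\end{equation}
In addition,
\begin{equation}\label{e.tv}
\big\|P^V_t(h,\cdot)-P^V_t(g,\cdot)\big\|_{\TV}\le\frac{[h-g]}{\sqrt t}.
\end{equation}
\end{proposition}

\begin{proof}
Take $Y$ and $b$ from Lemma~\ref{l.inter}, and put $c_s=V-U+b_s$. Almost surely,
\[
\int_0^t\|c_s\|^2ds\le K:=t\Big(\|V-U\|+\frac{[h-g]}t\Big)^2\le2t\|V-U\|^2+\frac{2[h-g]^2}{t}.
\]
The bound is deterministic, so Girsanov's theorem applies. The process $\tilde W_s=W_s+\int_0^sc_{s'}ds'$, $s\le t$, is a cylindrical Wiener process under the equivalent probability measure $\QQ$ determined by
\[
\log\frac{d\PP}{d\QQ}=\int_0^t\la c_s,dW_s\ra+\frac12\int_0^t\|c_s\|^2ds=\int_0^t\la c_s,d\tilde W_s\ra-\frac12\int_0^t\|c_s\|^2ds .
\]
By \eqref{e.Y}, $Y$ solves \eqref{e.she} with potential $U$, noise $\tilde W$ and initial value $e^g$. By Fact~A, the law of $\pi(Y_t)$ under $\QQ$ is $P^U_t(g,\cdot)$. Its law under $\PP$ is $P^V_t(h,\cdot)$.

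The exponential martingale of $p\int\la c,d\tilde W\ra$ has $\QQ$-mean one. Hence
\[
\EE_\QQ\big[(d\PP/d\QQ)^p\big]\le e^{p(p-1)K/2}.
\]
H\"older's inequality now gives
\[
P^V_tf(h)=\EE_\QQ\Big[f(\pi(Y_t))\frac{d\PP}{d\QQ}\Big]\le\big(P^U_tf^q(g)\big)^{1/q}e^{(p-1)K/2},
\]
which implies \eqref{e.harnack}.

For \eqref{e.tv}, take $U=V$, so that $K=[h-g]^2/t$. We have $\EE\log(d\PP/d\QQ)\le K/2$. By Pinsker's inequality, $\|\PP-\QQ\|_{\TV}\le\sqrt K$, and the same bound holds for the two laws of $\pi(Y_t)$.
\end{proof}

Averaging over $g$ compares the perturbed kernel with the Brownian bridge.

\begin{corollary}\label{c.kernel}
For $t>0$, $h\in\cX$ and measurable $f\ge0$,
\begin{equation}\label{e.kernel}
P^V_tf(h)\le\|f\|_{L^q(\nu)}\exp\Big\{(p-1)\Big(t\|V\|^2+\frac{2[h]^2+8}{t}\Big)\Big\}.
\end{equation}
In particular, $P^V_t(h,\cdot)\ll\nu$.
\end{corollary}

\begin{proof}
With $U=0$, inequality \eqref{e.harnack} reads
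\[
\big(P^V_tf(h)\big)^q\exp\Big\{-q(p-1)\Big(t\|V\|^2+\frac{[h-g]^2}t\Big)\Big\}\le P^0_tf^q(g).
\]
Integrate with respect to $\nu(dg)$. By Fact B, the right side becomes $\int f^qd\nu$. On the left side use Jensen's inequality and the bound $\int[h-g]^2\nu(dg)\le2[h]^2+8$, which follows from \eqref{e.bridge}.
\end{proof}

\section{Construction and stability of $\nu_V$: proof of Theorem~\ref{t.erg}}\label{s.erg}

We show that $P^V_\tau$ is a contraction in the norm $\|\cdot\|_\Lambda$ for some large $\tau$. The control of the weight comes from \eqref{e.kernel}, and the small factor comes from \eqref{e.tv}.

\subsection{A contraction}
Put $\Pi=P^V_{32}$ and $A=3e^{32\|V\|^2}$. Take $p=q=2$, $t=32$ and $f=\Lambda$ in \eqref{e.kernel}. By \eqref{e.bridge} and $\sqrt3\,e^{1/4}<3$, we get $\Pi\Lambda\le A\Lambda^{1/2}$. So, by the Cauchy--Schwarz inequality, every signed measure $\sigma$ with $\|\sigma\|_\Lambda<\infty$ satisfies
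\begin{equation}\label{e.lyap}
\|\sigma\Pi\|_\Lambda\le A\,\|\sigma\|_{\TV}^{1/2}\,\|\sigma\|_\Lambda^{1/2}.
\end{equation}
Since $\|\sigma\Pi^n\|_{\TV}\le\|\sigma\|_{\TV}\le\|\sigma\|_\Lambda$, induction on $n$ gives $\|\sigma\Pi^n\|_\Lambda\le A^2\|\sigma\|_\Lambda$ for all $n\ge0$.

Suppose now that $\sigma(\cX)=0$. Then $\sigma P^V_t=\int\big(P^V_t(h,\cdot)-P^V_t(0,\cdot)\big)\sigma(dh)$. By \eqref{e.tv} and $[h]\le2\Lambda(h)$,
\begin{equation}\label{e.small}
\|\sigma P^V_t\|_{\TV}\le t^{-1/2}\int[h]\,|\sigma|(dh)\le2t^{-1/2}\|\sigma\|_\Lambda .
\end{equation}
Applying \eqref{e.lyap} to $\sigma\Pi^n$, we obtain
\[
\|\sigma\Pi^{n+1}\|_\Lambda\le\sqrt2\,A^2(32n)^{-1/4}\|\sigma\|_\Lambda .
\]
Thus there is $\tau=32(n+1)$, depending only on $\|V\|$, such that
\begin{equation}\label{e.contr}
\|\sigma P^V_\tau\|_\Lambda\le\tfrac12\|\sigma\|_\Lambda\qquad\text{whenever }\sigma(\cX)=0 .
\end{equation}

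\subsection{Conclusion of the proof}
The probability measures with finite $\|\cdot\|_\Lambda$ norm form a complete metric space, which $P^V_\tau$ maps into itself. By \eqref{e.contr}, $P^V_\tau$ has a fixed point $\nu_V$ in this space.

For arbitrary probability measures $\mu,\mu'$, estimate \eqref{e.tv} and dominated convergence give
\[
\|\mu P^V_t-\mu'P^V_t\|_{\TV}\le\iint\min\Big(2,\frac{[h-g]}{\sqrt t}\Big)\mu(dh)\mu'(dg)\longrightarrow0\quad\text{as }t\to\infty .
\]
So $\nu_V$ is the only probability measure fixed by $P^V_\tau$. Each $\nu_VP^V_s$ is also fixed by $P^V_\tau$, and therefore equals $\nu_V$. This proves existence and uniqueness. Taking $\mu'=\nu_V$ above proves (i).

With $\sigma=\nu_V$, estimate \eqref{e.lyap} gives $\|\nu_V\|_\Lambda\le A^2$, which is (ii). Finally, if $k\tau\le t<(k+1)\tau$, then by \eqref{e.contr},
\[
\|\mu P^V_t-\nu_V\|_{\TV}\le\|(\mu-\nu_V)P^V_{k\tau}\|_\Lambda\le2^{-k}\big(\|\mu\|_\Lambda+A^2\big).
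\]
Since $\|\mu\|_\Lambda\ge1$, this gives (iii) with $\lambda=\tau^{-1}\log2$. \qed

\section{The proof of Theorem~\ref{t.main}}\label{s.main}

By Corollary~\ref{c.kernel}, the measure $\nu_V=\nu_VP^V_1$ has a density $\bar F_V$ with respect to $\nu$. The uniqueness of the invariant density, and part (ii), then follow from Theorem~\ref{t.erg}.

To prove (iii), take $t=16(p-1)$ in \eqref{e.kernel}. This gives
\[
P^V_tf\le e^{16(p-1)^2\|V\|^2+1/2}\,\|f\|_{L^q(\nu)}\,\Lambda .
\]
Integrate against $\nu_V$, and use its invariance and Theorem~\ref{t.erg}(ii). For all $f\ge0$ we obtain
\[
\int f\bar F_V\,d\nu\le9e^{1/2}\,e^{(16(p-1)^2+64)\|V\|^2}\,\|f\|_{L^q(\nu)} .
\]
By duality,
\begin{equation}\label{e.Lp}
\|\bar F_V\|_{L^p(\nu)}\le15\,e^{(16(p-1)^2+64)\|V\|^2}\le15\,e^{64p^2\|V\|^2}.
\end{equation}

Part (i) follows from Jensen's inequality and the first bound in \eqref{e.Lp} with $p=2$:
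\[
\int\log\bar F_V\,d\nu_V\le\log\int\bar F_V^2\,d\nu\le6+160\|V\|^2 .
\]

It remains to show that $\bar F_V>0$. If $\nu_V(S)=0$, then $P^V_1(h,S)=0$ for some $h$. Apply \eqref{e.harnack} with the roles of $(V,h)$ and $(U,g)$ exchanged, and with $U=0$ and $f=1_S$. It shows that $P^0_1(g,S)=0$ for every $g$. By Fact B, $\nu(S)=0$. \qed

\appendix

\section{Uniformity in the initial law: proof of Proposition~\ref{p.unif}}

\subsection{Large times}
Let $G(x,y)$ be the Green's function of \eqref{e.she} with $V=0$ over a unit time interval, so that $Z_1(x)=\int G(x,y)Z_0(y)dy$. We use \cite[Lemma 4.1]{GK24}, which states that $\sup_{x,y}G$ and $(\inf_{x,y}G)^{-1}$ have finite moments of all orders.

For $V=0$ and any initial condition, $[h_1]\le R:=\log(\sup G/\inf G)$. We apply \eqref{e.harnack} with $U=0$, $g=h$, $p=2$ and $f=[\,\cdot\,]$. For the process with potential $V$ and any initial condition, it gives
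\[
\EE[h_1]\le m:=e^{\|V\|^2}(\EE R^2)^{1/2}<\infty .
\]
Thus, for every signed measure $\sigma$,
\begin{equation}\label{e.down}
\int[h]\,|\sigma P^V_1|(dh)\le m\|\sigma\|_{\TV}.
\end{equation}
If $\sigma(\cX)=0$, the first inequality in \eqref{e.small} now shows that $\|\sigma P^V_{1+4m^2}\|_{\TV}\le\frac12\|\sigma\|_{\TV}$. Iterating, we get $\|\mu P^V_t-\nu_V\|_{\TV}\le Ce^{-\lambda t}$. Estimate \eqref{e.means} follows from \eqref{e.down} with $\sigma=\mu P^V_{t-1}-\nu_V$, because $|(\nabla h)(\varphi)|\le[h]\,\|\varphi\|_{H^1(\bT)}$.

\subsection{Short times}
To cover $t\in[\delta,1]$ we need the following standard bound. The proof is Talagrand's convexity argument, which Moreno Flores \cite{MF14} applied to the stochastic heat equation.

\begin{lemma}\label{l.log}
Let $V=0$ and $\delta\in(0,1]$. Then $\EE|\log Z_\delta(x)|^2$ is bounded uniformly in $x\in\bT$ and in positive $Z_0\in C(\bT)$ with $\int Z_0=1$.
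\end{lemma}

\begin{proof}
Constants here depend only on $\delta$. Let $k_t$ be the heat kernel on $\bT$, and let $\zeta=Z_\delta(x)=\sum_{j\ge0}J_j$ be the Wiener chaos expansion. Then $\EE\zeta=k_\delta*Z_0(x)\ge c>0$. In the integral defining $\EE J_j^2$, bound one factor of each squared kernel using $k_t\le Ct^{-1/2}$. This gives $\EE J_j^2\le C^{j+1}/\Gamma(\frac{j+1}2)$, and hence $\sum_j(1+j)\EE J_j^2\le C$.

Take a smooth orthonormal basis $(e_i)$ of $L^2([0,\delta]\times\bT)$, and let $\gamma=(\xi(e_i))_{i\le n}$. Let $B$ be a Brownian motion started at $x$, with expectation $\mathbb E_B$, and put $\kappa_i=\int_0^\delta e_i(\delta-s,B_s)ds$. Then
\[
\EE[\zeta\mid\gamma]=\Xi(\gamma):=\mathbb E_B\big[Z_0(B_\delta)e^{\gamma\cdot\kappa-|\kappa|^2/2}\big].
\]
Indeed, by the Cameron--Martin and Feynman--Kac formulas, for every $a\in\R^n$ both sides integrate against $e^{a\cdot\gamma-|a|^2/2}$ to $\mathbb E_B[Z_0(B_\delta)e^{a\cdot\kappa}]$. In particular, $\log\Xi$ is convex.

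Conditioning on $\gamma$ contracts each chaos, so $\EE\Xi^2+\EE|\nabla\Xi|^2\le C$. By the Paley--Zygmund and Markov inequalities, there are $L,\eta>0$, independent of $n$, such that the set $S=\{\Xi\ge c/2,\ |\nabla\Xi|\le L\}$ has probability at least $\eta$. Convexity gives
\[
\log\Xi(\gamma)\ge\log(c/2)-(2L/c)\operatorname{dist}(\gamma,S).
\]
The distance is $1$-Lipschitz and vanishes on $S$. By the Gaussian Poincar\'e inequality, its second moment is at most $1+1/\eta$. Together with $\log\Xi\le\Xi$, this bounds $\EE|\log\Xi|^2$ uniformly in $n$. Let $n\to\infty$ and use Fatou's lemma.
\end{proof}

Put $f(h)=\|\nabla h\|_{H^{-1}(\bT)}$. Since $f(\pi(Z))\le\|\log Z\|$, the lemma shows that $P^0_\delta f^2$ is bounded on $\cX$. By \eqref{e.harnack}, $P^V_\delta f$ is bounded by a constant depending only on $\delta$ and $\|V\|$. By the Markov property, the same constant bounds $\EE_\mu\|u_t\|_{H^{-1}(\bT)}$ for all $t\ge\delta$. For $t\le\delta$ we have the assumed bound $M$. In view of Theorem~\ref{t.erg}(ii), the left side of \eqref{e.means} is therefore at most $C\|\varphi\|_{H^1(\bT)}$ for $t\in[0,1]$. This completes the proof of Proposition~\ref{p.unif}. \qed

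\end{document}
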